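\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SSets}{\mathcal{SS}ets}
\newcommand{\SAb}{\mathcal{SA}b}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\Ch}{\mathcal{C}h_{\geq 0}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pp}{\mathbin{\square}}

\begin{document}

\title[Simplicial Structures]{Simplicial Model Structures on Chain Complexes and on Simplicial Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
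In this paper we construct a strong monoidal left Quillen functor from simplicial sets to chain complexes. It follows, contrary to a common belief, that the unbounded chain complexes over any ring form a simplicial model category. More generally, an additive model category can be made simplicial if and only if it has a left Quillen cylinder functor. We also prove that neither Bergner's model category of simplicial categories nor Joyal's model category of quasi-categories can be made simplicial.
\end{abstract}

\maketitle

\section{Introduction}

A simplicial model category, in the sense of Quillen \cite{quillen}, has function complexes which compose strictly, together with tensors and cotensors which give formulas for homotopy colimits and limits. Every model category has function complexes up to homotopy \cite{dk}, and a great many are Quillen equivalent to simplicial ones \cite{dugger}, \cite{rss}. Such a replacement changes the underlying category, however. Here we ask when a given model category can itself be made simplicial.

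When Bergner constructed her model structure on the category $\SC$ of small simplicial categories, she left this question open for $\SC$ \cite[\S 1]{bergner}. It can equally be asked for Joyal's model structure for quasi-categories \cite[2.2.5]{lurie}, and for unbounded chain complexes. The last of these is the usual example of a model category which is not simplicial; see Hovey's remarks following \cite[4.2.18]{hovey}. Hovey asked for a simplicial model category Quillen equivalent to it \cite[8.9]{hovey}, and Rezk, Schwede, and Shipley found one \cite{rss}. The difficulty is that the Eilenberg--Zilber map is only a homotopy equivalence, so that tensoring with normalized chains is not an associative action of simplicial sets. The same difficulty motivates the weak monoidal Quillen equivalences of Schwede and Shipley \cite{ss}, and the weakly enriched model categories of Hinich \cite{hinich} and of Frankland and Ngopnang Ngomp\'e \cite{fn}.

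In all three examples the obvious candidate fails, but this does not exclude other candidates. We settle all three, and for chain complexes the answer is the opposite of the expected one.

Let $\SSets$ be the category of simplicial sets with its standard model structure. We write $\Delta[n]$ for the $n$-simplex, $\dot\Delta[n]$ for its boundary, $V[n,k]$ for its horns, and $|K|$ for the geometric realization of $K$. A \emph{simplicial structure} on a model category $\cM$ is a functor $\otimes:\SSets\times\cM\to\cM$ which is a left adjoint in each variable, satisfies the pushout-product axiom, and is equipped with coherent natural isomorphisms
\[ (K\times L)\otimes X\cong K\otimes(L\otimes X),\qquad \Delta[0]\otimes X\cong X. \]
To give such a structure is to make $\cM$ a simplicial model category, enriched, tensored, and cotensored, without changing its objects, its morphisms, or its model structure \cite[4.2.18]{hovey}.

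Let $\SAb$ be the category of simplicial abelian groups and $\Ch$ that of nonnegatively graded chain complexes of abelian groups, with their usual tensor products and projective model structures. Our main result says that the Eilenberg--Zilber theorem can be made to hold up to isomorphism.

\begin{theorem}\label{Main}
There is a strong monoidal left Quillen equivalence $F:\SAb\to\Ch$. In particular, $K\mapsto F(\Z K)$ is a colimit-preserving functor from simplicial sets to complexes of free abelian groups which computes integral homology, and there are natural isomorphisms of chain complexes
\[ F(\Z[K\times L])\cong F(\Z K)\otimes F(\Z L),\qquad F(\Z\Delta[0])\cong\Z \]
which are associative and unital.
\end{theorem}

The complexes are large: in degree zero, $F(\Z K)$ is free on the points of $|K|$. The functor is not symmetric monoidal, and no such functor can be, because of the Steenrod operations.

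Theorem \ref{Main} leads to a complete answer to our question for additive model categories.

\begin{definition}
A \emph{Quillen cylinder} on a model category $\cM$ is a left adjoint $T:\cM\to\cM$ with natural maps $i_0,i_1:\Id\to T$ and $q:T\to\Id$ such that $qi_0=qi_1=1$ and, for each cofibration $X\to Y$,
\begin{itemize}
\item (T1) the map $TX\amalg_{X\amalg X}(Y\amalg Y)\to TY$ is a cofibration, and
\item (T2) the map $TX\amalg_XY\to TY$ induced by $i_0$ is an acyclic cofibration.
\end{itemize}
\end{definition}

Every simplicial model category has the Quillen cylinder $\Delta[1]\otimes-$.

\begin{theorem}\label{Add}
An additive model category has a simplicial structure if and only if it has a Quillen cylinder.
\end{theorem}

\begin{cor}\label{Ex}
The following model categories have simplicial structures:
\begin{enumerate}
\item unbounded chain complexes over a ring, and differential graded modules over a differential graded ring, with the projective model structure;
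\item unbounded complexes in a Grothendieck abelian category, with the injective model structure;
\item any additive monoidal model category $\mathcal V$ with cofibrant unit, and any $\mathcal V$-model category;
\item modules over a finite-dimensional self-injective algebra over a field, with the stable model structure of \cite[2.2.12]{hovey}.
\end{enumerate}
For a prime $p$, the stable model structure on $\Z/p^2$-modules has no simplicial structure.
\end{cor}

Our last theorem answers Bergner's question. It also shows that Theorem \ref{Add} fails without additivity, since the product with the nerve of a free isomorphism is a Quillen cylinder for Joyal's model structure.

\begin{theorem}\label{No}
Neither Bergner's model category $\SC$ nor Joyal's model category has a simplicial structure.
\end{theorem}

Two ideas in the construction of $F$ come from elsewhere. The action of order-preserving maps of the interval on geometric realizations is classical; see Drinfeld \cite{drinfeld}. We pass from a filtered bar construction to one row of its spectral sequence, in the way that Asao obtains path homology from magnitude homology \cite{asao}. The new ingredient is a particular monoid acting on the interval, for which this row takes products to tensor products.

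In section 2 we prove Theorem \ref{Main}, assuming a lemma which provides this monoid. Section 3 contains the proofs of Theorem \ref{Add} and its corollary, and section 4 that of Theorem \ref{No}. The monoid is constructed in section 5.

\section{The Chain Functor}

By a \emph{polyhedron} we mean a subset of a possibly infinite simplicial complex which meets each closed simplex in a compact polyhedron. A map is \emph{PL} if it is continuous and piecewise linear on compact subpolyhedra. We write $C(Q)$ for the complex of PL chains of $Q$, namely the colimit, under inclusion and subdivision, of the simplicial chain complexes of its triangulated compact subpolyhedra. This complex computes the homology of $Q$, is functorial for PL maps, and has an associative cross product. The group $C_0(Q)$ is free on the points of $Q$, and $C(Q)/C(Q')$ is torsion free for a subpolyhedron $Q'$.

Identify $|\Delta[n]|$ with $\{0\leq x_1\leq\cdots\leq x_n\leq1\}$. Throughout this section and section 5, $X$ and $Y$ denote finite products of such simplices. Suppose that a monoid $S$ acts on $[0,1]$ by nondecreasing maps fixing $0$ and $1$. Then it acts on each $Y$ coordinatewise. The cosimplicial operators only omit or repeat coordinates or insert $0$ or $1$, so this action is natural for simplicial maps between products of simplices.

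For $x,y\in Y$, let $S(x,y)=\{m\in S: mx=y\}$. Give $S\times Y$ the preorder
\[ (\sigma,x)\leq(\rho\sigma,\rho x)\qquad(\rho\in S). \]
When $S$ is a polyhedron and $c\subseteq S$ is a closed linear simplex, let $I(c,y)$ be the set of pairs $(\sigma,x)$ such that $c\subseteq Q\sigma$ for some compact subpolyhedron $Q\subseteq S(x,y)$.

\begin{lemma}\label{Monoid}
There is a polyhedron $S$ with a PL monoid structure, a homomorphism $w:S\to\mathbb N$ called the weight, and a PL action on $[0,1]$ by nondecreasing maps fixing $0$ and $1$, with the following properties.
\begin{itemize}
\item (S1) Each $S_r=\{m:w(m)\leq r\}$ is a contractible subpolyhedron, $S_0=\{1\}$, and $w$ is bounded on compact subpolyhedra.
\item (S2) If $m\sigma=m'\sigma$, then $m=m'$.
\item (S3) Each of $S(\frac12,0)$ and $S(\frac12,1)$ has an element of weight $1$.
\item (S4) Given $y\in Y$, every compact subpolyhedron of $S$ has a triangulation such that $I(c,y)$ has contractible nerve for every simplex $c$ of every subdivision.
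\end{itemize}
\end{lemma}

The proof is deferred to section 5, and we fix such an $S$ for the rest of this section. By S1 the preorder on $S\times Y$ is a partial order, and by S2 the element $\rho$ in its definition is unique. Each $I(c,y)$ is closed downwards, since $Q\subseteq S(\rho x,y)$ implies $Q\rho\subseteq S(x,y)$.

A \emph{filtered complex} is an object $V$ of $\Ch$ with an exhaustive filtration $0=V_{\leq-1}\subseteq V_{\leq0}\subseteq\cdots$ whose quotients $\gr_rV$ are torsion free. We filter tensor products by adding weights, so that $\gr$ commutes with tensor products, and we give $\Z$ weight $0$. An \emph{equivalence} is a filtered map which is a quasi-isomorphism on each $V_{\leq r}$, or equivalently on each $\gr_r V$. Tensor products preserve equivalences, and therefore so do two-sided bar constructions $B(-,-,-)$.

Let $\cA_Y$ be the differential graded category whose objects are the points of $Y$, with
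\[ \cA_Y(x,y)=C(S(x,y)) \]
filtered by the subcomplexes $C(S(x,y)\cap S_r)$. Composition is induced by the product in $S$. Let $\cR_Y\subseteq\cA_Y$ be the part in degree zero, so that $\cR_Y(x,y)=\Z[S(x,y)]$. When $Y$ is a point, we obtain filtered rings $A=C(S)$ and $R=\Z[S]$. Modules over $A$ and $R$ restrict to modules over $\cA_Y$ and $\cR_Y$. By S1, the augmentation $A\to\Z$ is an equivalence.

The next lemma shows that for one purpose the topology of $S$ can be ignored.

\begin{lemma}\label{Disc}
For any filtered right $\cA_Y$-module $V$, the map
\[ B(V,\cR_Y,R)\to B(V,\cA_Y,A) \]
is an equivalence.
\end{lemma}

\begin{proof}
As functors of $V$, both sides preserve equivalences and commute with sums, with tensoring by a filtered complex, and with totalization of simplicial objects. Using the bar resolution of $V$, we may therefore assume that $V=\cA_Y(-,y)$. The target then maps to $A$ by an equivalence, so we must show that
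\[ B(\cA_Y(-,y),\cR_Y,R)\to A \]
is an equivalence.

Fix a weight $r$ and a degree $k$ of PL chains. The corresponding part of the source, in weights at most $r$ and in bar degree $n$, is
\[ \bigoplus_{(\sigma_0,x_0)\geq\cdots\geq(\sigma_n,x_n)}C_k\bigl(S(x_0,y)\cap S_{r-w(\sigma_0)}\bigr). \]
By S2, right multiplication by $\sigma_0$ identifies each summand with a subgroup of $C_k(S_r)$. With these identifications, the bar differential is the alternating sum of the omissions of a pair $(\sigma_i,x_i)$, and the augmentation is the sum of the inclusions into $C_k(S_r)$. It suffices to prove that this augmented complex is exact.

Consider a cycle, possibly in the augmentation degree. It has finitely many nonzero components, and each component in a summand as above is carried by some $Q\sigma_0$, with $Q\subseteq S(x_0,y)$ compact. Choose a triangulation as in S4, fine enough that these carriers are subcomplexes and the components are simplicial chains. The cycle is then a finite sum $\sum_c c\otimes z_c$ over oriented $k$-simplices $c\subseteq S_r$, where $z_c$ is a cycle in the augmented chain complex of the nerve of $I(c,y)$. By S4 we have $z_c=\partial z'_c$. The definition of $I(c,y)$ ensures that $\sum_c c\otimes z'_c$ belongs to our complex, and its boundary is the given cycle.
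\end{proof}

Now let $B(Y)=B(\Z,\cA_Y,\Z)$. The two projections from $Y\times X$ give an Alexander--Whitney map $\nabla:B(Y\times X)\to B(Y)\otimes B(X)$, with
\[ \nabla[a_1|\cdots|a_k]=\sum_{i=0}^k[a_1|\cdots|a_i]\otimes[a_{i+1}|\cdots|a_k]. \]
It is filtered, natural, and coassociative. Its counit $B(\Z,A,\Z)\to\Z$ is an equivalence by S1.

\begin{prop}\label{AW}
The map $\nabla$ is an equivalence.
\end{prop}

\begin{proof}
Consider the right $R$-module $U=B(\Z,\cR_Y,R)$ and the right $A$-module $V=B(\Z,\cA_Y,A)$. There is a commutative diagram
\[ \xymatrix{B(\Z,\cR_{Y\times X},R)\ar[r]\ar[d] & B(\Z,\cA_{Y\times X},A)\ar[r]\ar[d] & B(Y\times X)\ar[d]^\nabla\\
B(U,\cR_X,R)\ar[r] & B(V,\cA_X,A)\ar[r] & B(Y)\otimes B(X)} \]
in which the first two vertical maps are given by
\[ [a_1|\cdots|a_k]a\mapsto\sum_{i=0}^k\bigl([a_1|\cdots|a_i]1\bigr)[a_{i+1}|\cdots|a_k]a. \]
The horizontal maps on the left are equivalences by Lemma \ref{Disc}, which we use twice for the lower one. Those on the right are induced by $A\to\Z$ and are equivalences by S1. It remains to treat the left vertical map.

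We have $U=B(\Z,R,\Z[Y\times S])$, where $S$ acts diagonally on the left of $Y\times S$ and on the second factor on the right. As a right $R$-module, $\Z[Y\times S]$ is free on generators of weight $0$. Hence the map of left $R$-modules
\[ B(\Z[Y\times S],R,\Z[X\times S])\to\Z[Y\times S]\otimes_R\Z[X\times S]\cong\Z[Y\times X\times S] \]
is an equivalence; the isomorphism sends $(y,m)\otimes(x,\sigma)$ to $(y,mx,m\sigma)$. Applying $B(\Z,R,-)$ gives an equivalence
\[ B(U,\cR_X,R)\to B(\Z,\cR_{Y\times X},R). \]
This map kills the terms with $i<k$ in the formula above and is a left inverse of the left vertical map, which is therefore an equivalence.
\end{proof}

For a filtered complex $V$, let $E(V)$ be the chain complex with
\[ E(V)_n=H_n(\gr_nV) \]
and with the connecting homomorphism as differential. It is the row $E^1_{*,0}$ of the spectral sequence of $V$. The functor $E$ takes equivalences to isomorphisms, and the cross product is a chain map $E(V)\otimes E(V')\to E(V\otimes V')$.

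\begin{prop}\label{Strong}
The functor $K\mapsto E(B(|K|))$, on the full subcategory of $\SSets$ consisting of finite products of simplices, is strong monoidal and takes values in complexes of free abelian groups. It is isomorphic to $K\mapsto E'(\Z K)$ for an additive functor $E':\SAb\to\Ch$.
\end{prop}

\begin{proof}
Lemma \ref{Disc} and S1 give a natural equivalence
\[ B(\Z,R,\Z[Y]\otimes R)\to B(Y). \]
Replace the source by its normalization. Every nonidentity element of $S$ has positive weight, so $\gr_n$ of the normalization is a complex of free abelian groups concentrated in degrees at most $n$. Thus $H_k(\gr_nB(Y))$ vanishes for $k>n$, and for $k=n$ it is free, being a subgroup of a free abelian group. The K\"unneth formula now shows that
\[ E(B(Y))\otimes E(B(X))\to E(B(Y)\otimes B(X)) \]
is an isomorphism: each Tor term which could contribute has a free or zero argument. Together with Proposition \ref{AW}, this gives the strong monoidal structure.

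For a simplicial abelian group $G$, the coend $G\otimes_\Delta\Z[|\Delta[\bullet]|]$ is a left $R$-module. It depends additively on $G$ and equals $\Z[|K|]$ when $G=\Z K$. To define $E'(G)$, put this module in place of $\Z[Y]$ in the bar construction above and take the row $E^1_{*,0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $F:\SAb\to\Ch$ be the left adjoint determined by the cosimplicial object $F(\Z\Delta[n])=E(B(|\Delta[n]|))$. The natural map $F\to E'$ is an isomorphism on each $\Z\Delta[n]$, and hence on all finitely generated projective objects. If $K$ is a finite product of simplices, then $\Z K$ is such an object, because its normalized complex is the sum of $\Z$ and a finite contractible complex of free abelian groups. Proposition \ref{Strong} therefore gives natural isomorphisms
\[ F(\Z\Delta[p]\otimes\Z\Delta[q])\cong F(\Z\Delta[p])\otimes F(\Z\Delta[q]) \]
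which are associative and unital. Since $F$ and both tensor products preserve colimits in each variable, these extend uniquely to a strong monoidal structure on $F$.

We next show that $F$ preserves cofibrations. Let $D$ be the quotient of $\Z\Delta[1]$ by one of its vertices, and let $G\to H$ be a generating cofibration $\Z\dot\Delta[n]\to\Z\Delta[n]$. The object $D\otimes(H/G)$ is acyclic and levelwise free, so it is projective. Hence the sequence
\[ 0\to D\otimes G\to D\otimes H\to D\otimes(H/G)\to0 \]
splits. It follows that
\[ 0\to FG\to FH\to F(H/G)\to0 \]
becomes split exact after tensoring with $FD$. Since $S_0=\{1\}$, the group $F(\Z\Delta[1])_0$ is free on the points of $[0,1]$, and so the graded group $FD$ has $\Z$ as a summand. Thus the last sequence is itself degreewise split exact. As $FH$ is degreewise free, $FG\to FH$ is a cofibration.

Choose $m_0\in S(\frac12,0)$ and $m_1\in S(\frac12,1)$ as in S3. The chain $[m_1]-[m_0]$ of $B([0,1])$ has weight $1$, and its boundary is, up to sign, the difference of the two endpoints. So the two vertices of $\Delta[1]$ are homologous in $F(\Z\Delta[1])$. Because $F$ is strong monoidal, it follows that $K\mapsto F(\Z K)$ takes simplicially homotopic maps to chain homotopic maps. Both $V[n,k]$ and $\Delta[n]$ contract to a vertex by a zigzag of simplicial homotopies, so $F$ takes $\Z V[n,k]\to\Z\Delta[n]$ to a quasi-isomorphism. Therefore $F$ is a left Quillen functor.

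Finally, the method of acyclic models gives a natural map from the normalization functor $N$ to $F$ which is the identity on $\Z$. It is a quasi-isomorphism on each $\Z\Delta[n]$, and so, by induction over cells, on every cofibrant object. Since $N$ is a Quillen equivalence, so is $F$.
\end{proof}

\section{Additive Model Categories}

Theorem \ref{Main} already makes chain complexes into a simplicial model category, by the formula $K\otimes X=F(\Z K)\otimes X$. For the general case we must produce an action of $\Ch$ from a cylinder. We use the following known consequence of the Dold--Kan theorem. Let $\Lambda$ be the differential graded ring $\Z[e]/(e^2)$, where $e$ has degree $1$ and $de=1$.

\begin{lemma}\label{Univ}
Let $\cE$ be a cocomplete additive monoidal category whose product preserves colimits in each variable. For any monoid $D$ in $\cE$, there is a colimit-preserving strong monoidal functor $\Phi:\Ch\to\cE$ taking the monoid $\Lambda$ to $D$.
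\end{lemma}

\begin{proof}
The category of finite ordinals is the free monoidal category containing a monoid. By the universal property of convolution \cite{ik}, a monoid in $\cE$ therefore determines a colimit-preserving strong monoidal functor from augmented simplicial abelian groups to $\cE$. Apply this first to the monoid $\Lambda$ in $\Ch$. The complex $\Lambda^{\otimes(n+1)}$ is naturally the augmented normalized complex of $\Delta[n]$, shifted up by one. The resulting functor is thus the augmented Dold--Kan equivalence. Let $\Phi$ be its inverse followed by the functor determined by $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Add}]
Let $T$ be a Quillen cylinder on an additive model category $\cM$. Let $\cE$ be the category of left adjoint endofunctors of $\cM$, with composition as its product. Colimits in $\cE$ are formed objectwise, and $\cE$ satisfies the hypotheses of Lemma \ref{Univ}.

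For $u:P\to Q$ in $\cE$ and $j:X\to Y$ in $\cM$, write $u\pp j$ for the map $QX\amalg_{PX}PY\to QY$. Call $u$ a \emph{cofibration} if $u\pp-$ preserves cofibrations and acyclic cofibrations, and an \emph{acyclic cofibration} if it takes all cofibrations to acyclic cofibrations. Both classes are closed under pushouts, transfinite composites, and retracts. Since $(u\pp v)\pp j=u\pp(v\pp j)$, a pushout-product of cofibrations in $\cE$ is a cofibration, and it is acyclic if either factor is. The map $0\to\Id$ is a cofibration.

Let $C$ be the cokernel of $i_0:\Id\to T$, and let $\eta:\Id\to C$ be induced by $i_1$. By T2, the map $0\to C$ is an acyclic cofibration. By T1 and the two out of three property, $\eta$ is a cofibration.

Let $D$ be the free monoid on the pointed object $\eta:\Id\to C$ \cite{dubuc}. It is the colimit of the powers $C^n$ over the injective maps of finite ordinals, which act by inserting $\eta$. Filtering by the size of the ordinal expresses $D$ as the colimit of a sequence
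\[ \Id=D_0\to C=D_1\to D_2\to\cdots \]
in which $D_{n-1}\to D_n$ is a pushout of the $n$-fold pushout-product of $\eta$. Hence $\Id\to D$ and $0\to D$ are cofibrations, and $0\to CD$ is an acyclic cofibration. The composite $D\to CD\to DD\to D$ is the identity, so $0\to D$ is an acyclic cofibration too.

Let $\Phi$ be the functor which Lemma \ref{Univ} associates to $D$. The generating cofibrations of $\Ch$ are $0\to\Z$ and the maps $(\Z\to\Lambda)\otimes(\Lambda/\Z)^{\otimes n}$. The generating acyclic cofibrations are the maps $0\to\Lambda\otimes(\Lambda/\Z)^{\otimes n}$. By the preceding paragraph, $\Phi$ takes these to cofibrations and acyclic cofibrations, respectively, and so it preserves both classes. Now set
\[ K\otimes X=\Phi(F(\Z K))(X). \]
By Theorem \ref{Main}, this is an associative and unital action which satisfies the pushout-product axiom. It is a left adjoint in $X$ by the definition of $\cE$, and in $K$ because it preserves colimits of simplicial sets. The converse was noted in the introduction.
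\end{proof}

\begin{proof}[Proof of Corollary \ref{Ex}]
In (1) and (2), the usual cylinder of a complex is a Quillen cylinder. In (3), tensor with a cylinder object for the unit. In (4), the cofibrations are the monomorphisms, and the acyclic ones are those with injective cokernel. If $\Gamma$ is the algebra and $k$ the field, then $CX=\mathrm{Hom}_k(\Gamma,X)$ is an exact left adjoint with injective values, and there is a natural monomorphism $\eta:X\to CX$. Take $T=\Id\oplus C$, with $i_0=(1,0)$ and $i_1=(1,\eta)$.

If $T$ were a Quillen cylinder on $\Z/p^2$-modules, then $T(\Z/p)$ would be killed by $p$, since $T$ is additive. The cokernel of $i_0:\Z/p\to T(\Z/p)$ is free by T2, so it would be zero. This contradicts T1.
\end{proof}

\section{Simplicial Categories and Quasi-categories}

The two halves of Theorem \ref{No} hold for different reasons, and we prove them in turn.

We need three facts about $\SC$. Its cofibrations are injective on objects, and its weak equivalences induce equivalences on categories of components \cite{bergner}. If $\mathcal C$ is cofibrant, then each category $\mathcal C_n$ of $n$-simplices is free on a graph \cite[16.2.2]{riehl}. Write $[n]$ for the cofibrant simplicial category $0\to1\to\cdots\to n$. The word argument below is similar to Kan's for comonoids in groups \cite{kan}.

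\begin{prop}\label{NoSC}
The model category $\SC$ has no Quillen cylinder.
\end{prop}

\begin{proof}
Suppose that $T$ is one. Then $T[0]$ and $T[1]$ are cofibrant, the objects $i_0(0)$ and $i_1(0)$ of $T[0]$ are distinct, and $q:T[1]\to[1]$ is a weak equivalence. Let $\pi:T[1]\to T[0]$ be induced by $[1]\to[0]$. Call a morphism of $(T[1])_n$ \emph{crossing} if it lies over the arrow $0\to1$. When a crossing morphism is written as a word in the free generators, exactly one letter is crossing.

We claim that $\pi(b)$ is an identity for every crossing generator $b$. Let $j_{01}$, $j_{12}$, and $j_{02}$ be the maps $T[1]\to T[2]$ induced by the three nonidentity arrows of $[2]$. Since $T$ preserves pushouts, $(T[2])_n$ is generated by the images of $j_{01}$ and $j_{12}$. Write $j_{02}(b)$ as a word in the images of generators. Projecting to $[2]$, we see that this word has exactly one letter $j_{01}(b')$ and exactly one letter $j_{12}(b'')$ with $b'$ and $b''$ crossing.

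Apply the map $T[2]\to T[1]$ induced by identifying $1$ and $2$. It turns $j_{01}$ and $j_{02}$ into the identity, and it turns $j_{12}$ into $\pi$ followed by a section of $\pi$. We obtain a factorization of $b$ in which $b'$ is one factor and the image of $\pi(b'')$ is another. Since $b$ is a free generator, $b'=b$ and $\pi(b'')$ is an identity. Identifying $0$ and $1$ instead shows that $b''=b$, which proves the claim.

For a crossing morphism $v$ with crossing letter $b$, let $h(v)$ be the object of $T[0]$ whose identity is $\pi(b)$. Composing $v$ with noncrossing morphisms does not change $h(v)$. If $\pi(v)$ is an identity, then $\pi$ sends every letter of $v$ to that same identity, because $(T[0])_n$ is free. Applying this remark to the faces and degeneracies of $b$ shows that $h$ is unchanged by simplicial operators. Thus $h$ is defined on the crossing morphisms of $\pi_0T[1]$. This category is equivalent to $[1]$, so $h$ is constant. But the same remark shows that $h(i_k(0\to1))=i_k(0)$ for $k=0,1$, a contradiction.
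\end{proof}

For Joyal's model structure we use that the cofibrations are the monomorphisms, and that a weak equivalence is a weak homotopy equivalence and induces an equivalence of fundamental categories.

\begin{prop}\label{NoJ}
Joyal's model category has no simplicial structure.
\end{prop}

\begin{proof}
Suppose that $\otimes$ is one. The object $J=\Delta[1]\otimes\Delta[0]$ has two distinct endpoints $0$ and $1$, and its fundamental category is a contractible groupoid. The square $\Delta[1]\times\Delta[1]$ is the pushout of two triangles along the diagonal. Hence
\[ \Delta[1]\otimes J\cong(\Delta[1]\times\Delta[1])\otimes\Delta[0] \]
is the union of two subcomplexes $U\supseteq\{0\}\otimes J$ and $V\supseteq\{1\}\otimes J$, on whose intersection the two projections to $J$ agree. For a map $z:K\to J$, let $U_z$ and $V_z$ be their preimages in $\Delta[1]\otimes K$. On $U_z\cap V_z$, the projection $\Delta[1]\otimes K\to J$ agrees with the projection to $K$ followed by $z$.

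If $y$ is a vertex of $J$, then $J=U_y\cup V_y$ and $U_y\cap V_y\subseteq\{y\}$, with $0\in U_y$ and $1\in V_y$. Choose a directed path $0=y_0\to y_1\to\cdots\to y_m=1$ without repeated vertices. It must meet each $U_y\cap V_y$, so it contains every vertex of $J$. Moreover, $y_i\in U_{y_j}$ exactly when $i\leq j$, and $y_i\in V_{y_j}$ exactly when $i\geq j$. There is also a directed path from $1$ to $0$ without repeated vertices. Its last edge is not in $V_{y_1}$, so it lies in $U_{y_1}$ and starts at $y_1$. We thus have edges $e:y_0\to y_1$ and $f:y_1\to y_0$.

Let $W=\Delta[1]\otimes\Delta[1]$, which is weakly contractible. For $z=e,f$, define $\phi_z:|W|\to\mathbb R$ to be affine on simplices, with the values $-1$, $0$, and $1$ at vertices which lie only in $U_z$, in both $U_z$ and $V_z$, and only in $V_z$, respectively. No simplex has vertices of both signs, so if $\phi_z$ vanishes at an interior point of a simplex, then it vanishes at all the vertices of that simplex. Since $e$ and $f$ disagree at both ends, $\phi_e$ and $\phi_f$ never vanish at the same vertex. Therefore $(\phi_e,\phi_f)$ maps $|W|$ to $\mathbb R^2\setminus\{0\}$.

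Now follow the path $y_0,\ldots,y_m$ in $\Delta[1]\otimes\{0\}$, cross the edge $\{1\}\otimes\Delta[1]$, follow the path backwards in $\Delta[1]\otimes\{1\}$, and return along $\{0\}\otimes\Delta[1]$. The image of this loop is the polygon with vertices
\[ (0,-1),\quad(1,0),\quad(1,1),\quad(0,1),\quad(-1,0), \]
where $(1,1)$ is omitted if $m=1$. It winds once around the origin, which is impossible because $|W|$ is contractible.
\end{proof}

Theorem \ref{No} follows from Propositions \ref{NoSC} and \ref{NoJ}.

\section{Proof of Lemma \ref{Monoid}}

Informally, an element of $S$ is a piecewise affine surjection of $[0,1]$, described by the affine pieces of its inverse, with a weight at each point where the inverse jumps or bends. These points may move continuously, but the affine pieces may not. A point may also leave $[0,1]$ through an extra interval $[1,2]$ and disappear, which is what makes $S_r$ contractible.

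Let $P$ be the set of pairs $(n,h)$, where $n\in\mathbb N$ and $h$ is an increasing affine map of $\mathbb R$. Order $P$ by declaring $(n,h)<(n',h')$ when $n<n'$. A point $m$ of the order complex $|P|$ is the same as a nondecreasing step function
\[ (0,2)\to P,\qquad t\mapsto m_t=(n_t,h_t), \]
with finitely many steps. Its barycentric coordinates are half the lengths of the steps. We ignore the values at the breaks, write $t\pm$ for one-sided limits, and put $n_{0-}=0$. Define the weight and the \emph{singular set} of $m$ by
\[ w(m)=n_{2-},\qquad\Sigma(m)=\{t\in[0,2):n_{t-}<n_{t+}\}. \]
Note that $h_t$ changes only at singular points.

Let $S\subseteq|P|$ consist of the step functions such that
\begin{itemize}
\item (a) $h_s(u)\leq h_t(u)$ whenever $s<t$ and $-\infty<u\leq\min(s,1)$,
\item (b) $h_t(0)\geq0$ for all $t$, with equality if $n_t=0$, and
\item (c) $h_t(1)=1$ for $t>1$.
\end{itemize}
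Condition (a) is equivalent to the condition
\begin{equation}\label{local}
h_{t-}^{-1}h_{t+}(u)\geq u\quad\text{for every break $t$ and all $u\leq\min(t,1)$.}
\end{equation}
On a closed simplex of $|P|$, each instance of (a), (b), or (c) says that either some step has length zero or some break satisfies a closed linear inequality. Hence $S$ is a polyhedron. Each $S_r$ is a subpolyhedron, and $w$ is bounded on each simplex.

For $m\in S$, put $g_m(t)=h_t(t)$ for $t<1$ and $g_m(t)=t$ for $t>1$. Conditions (a)--(c) show that $g_m$ is strictly increasing and maps $(0,1)$ into itself. Let $f_m$ be the continuous nondecreasing surjection of $[0,2)$ with fibers
\[ f_m^{-1}(t)=[g_m(t-),g_m(t+)], \]
where $g_m(0-)=0$. It fixes $0$ and $1$, and its fiber over a nonsingular point is a single point.

Given a second element $m'=(n',h')$, and writing $g=g_m$, define the product by
\[ (mm')_t=\bigl(n_t+n'_{g(t)},\ h'_{g(t)}\circ h_t\bigr). \]
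This is a nondecreasing step function, and it clearly satisfies (b) and (c). If $s<t$ and $u\leq\min(s,1)$, then $h_s(u)\leq\min(g(s),1)$, and so
\[ h'_{g(s)}h_s(u)\leq h'_{g(t)}h_s(u)\leq h'_{g(t)}h_t(u). \]
Thus $mm'\in S$. The definition gives $g_{mm'}=g_{m'}g_m$, from which it follows that the product is associative. The constant function $(0,\mathrm{id})$ is a unit. We also have
\[ f_{mm'}=f_mf_{m'},\qquad w(mm')=w(m)+w(m'), \]
and
\begin{equation}\label{sing}
\Sigma(mm')=\Sigma(m)\cup f_m\Sigma(m').
\end{equation}
We let $m$ act on $[0,1]$ by $f_m$.

The number $f_m(u)$ is the length of $\{t:g_m(t)<u\}$. Computing this length one step at a time shows that it is a PL function of $(m,u)$. The barycentric coordinates of $mm'$ are obtained by intersecting the steps of $m$ with the images under $f_m$ of the steps of $m'$ and adding lengths, so the product is PL as well.

Before checking S1--S4, we show that an element can be split according to the position of its singular points.

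\begin{lemma}\label{Factor}
Let $\Theta\subseteq[0,1]$ contain $0$ and $1$. Every $m\in S$ has a unique factorization $m=\alpha\beta$ in $S$ such that
\[ \Sigma(\alpha)\cap\Theta=\emptyset\qquad\text{and}\qquad f_\alpha\Sigma(\beta)\subseteq\Theta. \]
Suppose that $\Theta$ is finite, and that $m$ varies in an open simplex of $|P|$ so that the sign of $t-b$ is constant for each break $t$ and each $b\in\Theta$. Then $\beta$ and the restriction of $g_\alpha$ to $\Theta$ are constant, and $\alpha$ is an affine function of $m$ with values in a single simplex of $|P|$.
\end{lemma}

\begin{proof}
Write $m=(n,h)$ and $\alpha=(n^\alpha,h^\alpha)$. In such a factorization, $\alpha_t$ changes only outside $\Theta$, and $\beta_{g_\alpha(t)}$ changes only at points of $\Theta$. So $n^\alpha$ has exactly the jumps of $n$ which lie outside $\Theta$, and
\[ (h^\alpha_{t-})^{-1}h^\alpha_{t+}=\begin{cases}h_{t-}^{-1}h_{t+}&\text{if }t\notin\Theta,\\ \mathrm{id}&\text{if }t\in\Theta.\end{cases} \]
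These equations determine $h^\alpha$ up to composition on the left with one affine map. Since $0$ and $1$ are nonsingular for $\alpha$, that map is fixed by the conditions $h^\alpha_{0+}(0)=0$ and $h^\alpha_1(1)=1$. As $\beta$ is constant on the nontrivial fibers of $f_\alpha$, we must then have
\[ \beta_u=\bigl(n_t-n^\alpha_t,\ h_t\circ(h^\alpha_t)^{-1}\bigr),\qquad t=f_\alpha(u). \]
This proves uniqueness.

For existence, take these formulas as definitions. Any solution $h^\alpha$ of the displayed equations inherits \eqref{local} from $h$. Hence $h^\alpha_t(t)$ is strictly increasing on $(0,1)$, and the normalization at $0$ and $1$ is possible. Condition (b) for $\alpha$ then follows from (a), and (c) holds because $h_{t-}^{-1}h_{t+}$ fixes $1$ for $t>1$. The function $\beta$ is nondecreasing, and its breaks are the points $g_\alpha(b)=h^\alpha_b(b)$, where $b$ is a break of $m$ in $\Theta$. Condition \eqref{local} for $\beta$ at such a point is the condition for $m$ at $b$, conjugated by $h^\alpha_b$. Conditions (b) and (c) for $\beta$ follow from those for $m$ and $\alpha$, using $n^\alpha_{0+}=0$. By construction $\alpha\beta=m$.

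In the situation of the last statement, the formulas show that the successive values of $\alpha$ and $\beta$, and the points $h^\alpha_b(b)$, do not depend on $m$. The breaks of $\alpha$ are a fixed selection of the breaks of $m$. The statement follows.
\end{proof}

We call this the factorization \emph{relative to} $\Theta$.

\begin{proof}[Proof of Lemma \ref{Monoid}]
An element of weight $0$ is a single affine map fixing $0$ and $1$, so $S_0=\{1\}$. We contract $S_r$ in two stages, each with a parameter $s\in[0,1]$. First replace $m$ by the step function
\[ t\mapsto m_{s+(1-s/2)t}. \]
This moves all steps to the left, so it preserves (a), (b), and (c), and it does not change the weight. At $s=1$ only the values which $m$ takes on $(1,2)$ remain. For the resulting element, every $h_t$ fixes $1$, and on $(-\infty,1]$ we have $\mathrm{id}\leq h_t\leq h_{t'}$ for $t<t'$. Also $h_t=\mathrm{id}$ whenever $n_t=0$. Now compress this step function affinely into $(2s,2)$, and give it the value $(0,\mathrm{id})$ on $(0,2s)$. By the properties just listed, the result is a nondecreasing step function lying in $S_r$, and at $s=1$ it is the unit. Both homotopies are continuous on each simplex. This proves S1.

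If $m\sigma=m'\sigma$, then $g_\sigma g_m=g_\sigma g_{m'}$, and hence $g_m=g_{m'}$. The formula for the product then gives $m=m'$, which is S2.

For S3, let $h(u)=u/2$ and $h'(u)=(u+1)/2$. The constant function $(1,h')$ sends $\frac12$ to $0$. The function equal to $(0,h)$ on $(0,1)$ and to $(1,h')$ on $(1,2)$ sends $\frac12$ to $1$.

It remains to prove S4. Let $\Theta$ consist of $0$, $1$, and the coordinates of $y$. Triangulate the given compact subpolyhedron so that each open simplex satisfies the hypothesis of the last statement of Lemma \ref{Factor}. This property passes to subdivisions. Let $c$ be a simplex of a subdivision, and for $m$ in its interior write $m=\alpha(m)\beta$ relative to $\Theta$.

No coordinate of $y$ is singular for $\alpha(m)$, so there is a unique $z\in Y$ with $\alpha(m)z=y$. By Lemma \ref{Factor}, neither $\beta$ nor $z$ depends on $m$, and $\alpha$ extends to an affine map on $c$. By continuity, $\alpha(c)\subseteq S(z,y)$ and $c=\alpha(c)\beta$. Therefore $(\beta,z)\in I(c,y)$.

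Now fix $m$ in the interior of $c$, and let $I$ be the poset of all $(\sigma,x)\leq(m,y)$. It contains $I(c,y)$ as a downward closed subset. Given $(\sigma,x)\in I$, write $m=\mu\sigma$ with $\mu x=y$, and factor $\sigma=\sigma'\sigma^\flat$ relative to $f_\mu^{-1}\Theta$. The coordinates of $x$ lie in $f_\mu^{-1}\Theta$, so there is a unique $x^\flat\in Y$ with $\sigma'x^\flat=x$. Define $\flat(\sigma,x)=(\sigma^\flat,x^\flat)$. Then
\[ \flat(\sigma,x)\leq(\sigma,x)\qquad\text{and}\qquad\flat(m,y)=(\beta,z). \]

We claim that $\flat$ preserves the order. Suppose that $(\rho\sigma,\rho x)$ also lies in $I$, so that $\mu=\nu\rho$ for some $\nu$. Factor $\rho\sigma'=\gamma\delta$ relative to $f_\nu^{-1}\Theta$. By \eqref{sing},
\[ f_\gamma\Sigma(\delta\sigma^\flat)=f_\gamma\Sigma(\delta)\cup f_\rho f_{\sigma'}\Sigma(\sigma^\flat)\subseteq f_\nu^{-1}\Theta. \]
Thus $\rho\sigma=\gamma(\delta\sigma^\flat)$ is the factorization of $\rho\sigma$ relative to $f_\nu^{-1}\Theta$. Since $\gamma\delta x^\flat=\rho x$, we obtain $\flat(\rho\sigma,\rho x)=(\delta\sigma^\flat,\delta x^\flat)$, which proves the claim.

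It follows that $\flat$ restricts to an order-preserving self-map of $I(c,y)$ with
\[ (\sigma,x)\geq\flat(\sigma,x)\leq(\beta,z). \]
These inequalities give a zigzag of homotopies from the identity of the nerve of $I(c,y)$ to a constant map. Hence the nerve is contractible, and S4 holds.
\end{proof}

\end{document}
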